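\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Gm}{\Gamma}
\newcommand{\ov}{\overline}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\add}{\operatorname{add}}

\title{Decomposing integral representations of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 20C10; Secondary 16D70, 16G30.}

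\begin{document}

\begin{abstract}
Let $G$ be a finite group.
We prove that every $\Z$-free $\Z G$-module is a direct sum of modules
of finite rank if and only if $G$ is cyclic of order $1$, $q$, or $q^2$,
or is a subgroup of order $pq$ or $pq^2$ of the affine group of $\F_p$,
with $p$ and $q$ prime.
We solve the same problem over the ring of integers of an arbitrary
number field.

We also find all finite groups $G$ for which every nonzero $\Z$-free
$\Z G$-module has at least one nonzero direct summand of finite rank.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Let $R$ be a Dedekind domain and $G$ a finite group.
As in~\cite{BCK} and~\cite{Ru}, a generalized $RG$-lattice is an
$RG$-module which is projective over $R$.
It is a lattice if it is finitely generated, and it is fully
decomposable if it is a direct sum of lattices.
In this paper, for $R$ the ring of integers of any number field,
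we find all $G$ such that every generalized $RG$-lattice is fully
decomposable (Theorem~\ref{Main}).
For $R = \Z$, they are the cyclic groups of order $1$, $q$, or $q^2$,
and the subgroups of order $pq$ or $pq^2$ of the affine group
$\F_p \rtimes \F_p^{\times}$, where $p$ and $q$ are primes.

Butler, Campbell, and Kov\'acs~\cite{BCK} proved full decomposability
over $\Z$ for groups of prime order.
The group of order two was also treated by Benson, Kumjian, and
Phillips~\cite{BKP}.
These results raised the problem of deciding which other groups,
and which other orders, behave in the same way.
The closest work to ours is that of Rump~\cite{Ru}.
He showed that an order with this property is locally of finite
lattice type.
That condition is not sufficient, and he gave a combinatorial criterion
in terms of the indecomposable lattices over the completions.
See~\cite{PP} for further examples, and~\cite{AHP1} and~\cite{AHP2}
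for more recent work on related rings.
Rump's criterion decides the question for a given order once its local
lattices are known.
As far as we know, the list of group rings with the property has not
been determined before, even for $R = \Z$.
(We claim nothing new for the cyclic groups of order $q$ and $q^2$
over $\Z$.)

One can ask for much less, namely that every nonzero generalized lattice
have some nonzero direct summand of finite rank.
We answer this question too when $R = \Z$ (Theorem~\ref{Second}).
The groups which must be added to the list are the cyclic groups of
squarefree order, the subgroups of squarefree order of the affine groups
$\F_p \rtimes \F_p^{\times}$, and the dihedral groups of order $2p^2$
for odd primes $p$.

The proofs compare a generalized lattice $M$ with the module it
generates over a maximal order, and lift direct sum decompositions from
the quotient of that module by $|G|$.
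For the group of order two, this technique appears in~\cite{BKP}.
It shows that finite rank summands of the completions of $M$ come from a
summand of $M$ whenever they afford the same representation over the
number field.
In infinite rank, on the other hand, the completions can be prescribed
almost independently of each other.
So the problem becomes one about characters, and a few local lattices
are enough to settle it.

The plan is as follows.
We end this section with a counterexample for the cyclic group of
order six.
Section~\ref{Sec:LG} relates local and global summands, and
Section~\ref{Sec:Frob} contains the local computations for Frobenius
groups.
The two classification theorems are proved in Sections~\ref{Sec:FD}
and~\ref{Sec:Summ}.
In Section~\ref{Sec:Ex} we exhibit an automorphism of order twelve of a
free abelian group which splits off no block of finite rank.

\begin{exa}\label{Six}
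Let $\omega$ be a primitive cube root of unity.
Let $M$ be the group of finitely supported sequences
$(a_k, b_k, c_k, d_k)_{k \geq 0}$ in
$\Z \oplus \Z \oplus \Z[\omega] \oplus \Z[\omega]$ such that, for all $k$,
\[
a_k \equiv c_k, \quad b_k \equiv d_k \pmod{1 - \omega},
\qquad
a_{k+1} \equiv b_k, \quad c_k \equiv d_k \pmod{2}.
\]
Let $s$ act on the four coordinates by $1$, $-1$, $\omega$, and $-\omega$.
Then $M$ is a generalized lattice for the cyclic group
$\langle s \rangle$ of order six.
We show that it is not fully decomposable.

The module $\Z_3 \otimes M$ is the direct sum of the blocks given by the
pairs $(a_k, c_k)$ and $(b_k, d_k)$.
(Here and below, $\Z_p$ is the ring of $p$-adic integers.)
The module $\Z_2 \otimes M$ is the direct sum of the blocks given by the
pairs $(a_{k+1}, b_k)$ and $(c_k, d_k)$, together with a trivial module
$\Z_2$ given by $a_0$.
Each block given by a pair has a local endomorphism ring,
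and $s$ has trace zero on it.
If $M$ were fully decomposable, the element with $a_0 = 3$ and all other
coordinates zero would lie in a summand $U$ of finite rank.
By the Krull--Schmidt Theorem, the trace of $s$ on $\Z_3 \otimes U$ would
be zero, and its trace on $\Z_2 \otimes U$ would be one.
\end{exa}

\section{Local and global direct summands}\label{Sec:LG}

This section contains the two tools for passing between a generalized
lattice and its completions.
Both are of a kind familiar from the theory of genera, and related
statements are in~\cite{Ru} and~\cite{AHP1}.
We give direct proofs of the forms we need.

\begin{ntn}\label{Basic}
Let $K$ be a number field with ring of integers $R$, and let $G$ be a
finite group of order $d > 1$.
Let $S$ be the set of primes of $R$ dividing $d$.
For a prime $\fp$, let $R_{\fp}$ and $K_{\fp}$ be the completions.
For an $R$-module $M$, write $M_{\fp} = R_{\fp} \otimes_R M$ and
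$KM = K \otimes_R M$.
We say that $M$ spans $KM$.
We write $M^{(\N)}$ for the direct sum of countably many copies of $M$,
and $\add (M)$ for the class of direct summands of finite direct sums of
copies of $M$.
A lattice summand is a direct summand which is a lattice.
We let $\zeta_m$ be a primitive $m$-th root of unity, and $C_m$ a cyclic
group of order $m$.

Fix a maximal order $\Gm$ in $KG$ which contains $RG$.
For a $\Gm$-module $F$, put $\ov{F} = F / dF$.
\end{ntn}

We use the following standard facts; see~\cite{CR} and~\cite{Re1}.
Indecomposable $R_{\fp} G$-lattices have local endomorphism rings.
A map from an $R_{\fp}$-pure sublattice of an $R_{\fp} G$-lattice $L$
to a projective lattice extends to $L$.
The character of a projective $R_{\fp} G$-lattice vanishes at every
element whose order lies in $\fp$.
We have $d \Gm \subset RG$.
The rings $\Gm$ and $\Gm_{\fp}$ are hereditary, their lattices are
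projective, and a $\Gm_{\fp}$-lattice is determined up to isomorphism by
the module it spans.
In particular, if $U$ is a $\Gm$-lattice then $\ov{U}$ depends,
up to isomorphism, only on $KU$.

Suppose $F$ is a generalized lattice which is a $\Gm$-module.
The map $x \mapsto \sum_{g \in G} g \otimes g^{-1} x$ embeds $F$ in the
projective $\Gm$-module $\Gm \otimes_R F$.
Since $\Gm$ is hereditary, $F$ is projective, and is a direct sum of
lattices which span simple modules.
If $V \subset KF$ is a finite dimensional submodule, then $F \cap V$ lies
in a finite partial sum, with torsion free quotient.
So $F \cap V$ is a lattice summand of $F$.
The same statements hold over $\Gm_{\fp}$.

\begin{lem}\label{Lift}
Let $F$ be a generalized lattice which is a $\Gm$-module.
Suppose that $\ov{F} = X \oplus Y$ as $\Gm$-modules, with
$X \cong \ov{U}$ for some $\Gm$-lattice $U$.
Let $F_0$ be a lattice summand of $F$ with $\ov{F}_0 \subset X$.
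Then there is a decomposition $F = F_1 \oplus F_2$ such that
$F_0 \subset F_1$, $KF_1 \cong KU$, $\ov{F}_1 = X$, and $\ov{F}_2 = Y$.
\end{lem}

\begin{proof}
First assume $F_0 = 0$.
The ring $\Gm$ is a direct product, with one factor for each simple
$KG$-module.
Comparing the sizes of the corresponding components of $X$ and $\ov{F}$,
we see that each simple module occurs in $KF$ at least as often as
in $KU$.
So $F = U' \oplus W$ with $KU' \cong KU$, and hence
$\ov{U'} \cong X$.

Choose maps
\[
\iota = \begin{pmatrix} a \\ b \end{pmatrix} \colon
  \ov{U'} \to \ov{U'} \oplus \ov{W}
\qquad \text{and} \qquad
\rho = \begin{pmatrix} a' & b' \end{pmatrix} \colon
  \ov{U'} \oplus \ov{W} \to \ov{U'}
\]
such that $\iota$ has image $X$, $\rho$ has kernel $Y$,
and $a' a + b' b = 1$.
The finite ring $\End (\ov{U'})$ has stable range one, so
$u = a + t b' b$ is invertible for some $t$ in this ring.
Set
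\[
\beta = \begin{pmatrix} 1 & 0 \\ - b u^{-1} & 1 \end{pmatrix}
        \begin{pmatrix} 1 & t b' \\ 0 & 1 \end{pmatrix}.
\]
Then $\beta \iota = \left( \begin{smallmatrix} u \\ 0
\end{smallmatrix} \right)$, so $\rho \beta^{-1} = (u^{-1} \ \ c)$ for
some $c$.
The automorphism
$\alpha = \left( \begin{smallmatrix} 1 & u c \\ 0 & 1
\end{smallmatrix} \right) \beta$ satisfies $\alpha \iota = \beta \iota$
and $\rho \alpha^{-1} = (u^{-1} \ \ 0)$.
Thus $\alpha (X) = \ov{U'}$ and $\alpha (Y) = \ov{W}$.
Since $U'$ and $W$ are projective, each of the three triangular factors
of $\alpha$ lifts to an automorphism of $F$.
Let $\widetilde{\alpha}$ be the product of these lifts, and take
$F_1 = \widetilde{\alpha}^{-1} (U')$ and
$F_2 = \widetilde{\alpha}^{-1} (W)$.

In general, there is a retraction $\ov{F} \to \ov{F}_0$ which vanishes
on $Y$.
Lifting its restriction to a complement of $F_0$, we lift it to a
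retraction $r \colon F \to F_0$.
Put $F' = \Ker (r)$ and $X' = X \cap \ov{F'}$.
Then $\ov{F'} = X' \oplus Y$ and $X = \ov{F}_0 \oplus X'$.
Comparing sizes again, we get $KU \cong KF_0 \oplus KU''$ for some
$\Gm$-lattice $U''$.
Finite modules cancel from direct sums, so $X' \cong \ov{U''}$.
Apply the first case to $F'$, and add $F_0$ to the first summand.
\end{proof}

\begin{prp}\label{LocGlob}
Let $M$ be a generalized $RG$-lattice, let $A \subset M$ be a finitely
generated submodule, and let $V$ be a finite dimensional $KG$-module.
Suppose that for each $\fp \in S$ the module $M_{\fp}$ has a lattice
summand $L (\fp)$ with $A \subset L (\fp)$ and
$K L (\fp) \cong V_{\fp}$.
Then $M$ has a lattice summand $U$ with $A \subset U$ and $KU \cong V$.
\end{prp}

\begin{proof}
Put $F = \Gm M$, so that $dF \subset M \subset F$, and put
$F_0 = F \cap KA$.
Write $M_{\fp} = L (\fp) \oplus L' (\fp)$.
Then $F_{\fp} = \Gm_{\fp} L (\fp) \oplus \Gm_{\fp} L' (\fp)$, and $F_0$
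lies in the first summand.
Since $\ov{F} = \bigoplus_{\fp \in S} F_{\fp} / d F_{\fp}$, these
decompositions give a decomposition $\ov{F} = X \oplus Y$.
It has the following properties: $\ov{F}_0 \subset X$;
the module $X$ is isomorphic to the reduction of a $\Gm$-lattice
spanning $V$; and the projection onto $X$ preserves $M / dF$.

Let $F = F_1 \oplus F_2$ be as in Lemma~\ref{Lift}, and let $e$ be the
projection onto $F_1$.
Then $eM \subset M + dF = M$.
Take $U = eM = M \cap F_1$.
\end{proof}

\begin{prp}\label{Glue}
Let $V$ be a nonzero finite dimensional $KG$-module.
For $\fp \in S$, let $N (\fp)$ be an $R_{\fp} G$-lattice such that the
same simple modules occur in $K N (\fp)$ and in $V_{\fp}$, possibly with
different multiplicities.
Then there is a nonzero generalized $RG$-lattice $M$ with
$M_{\fp} \cong N (\fp)^{(\N)}$ for all $\fp \in S$.
Moreover:
\begin{itemize}
\item[(1)]
Every lattice summand $U$ of $M$ satisfies
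$U_{\fp} \in \add (N (\fp))$ for all $\fp \in S$.
\item[(2)]
If $M$ is fully decomposable, then it has a lattice summand $U$ such
that $N (\fp)$ is a direct summand of $U_{\fp}$ for all $\fp \in S$.
\end{itemize}
\end{prp}

\begin{proof}
Let $F$ be the direct sum of countably many copies of a $\Gm$-lattice
spanning $V$.
Both $F_{\fp}$ and $(\Gm_{\fp} N (\fp))^{(\N)}$ are direct sums of
countably infinitely many copies of each of the same indecomposable
lattices.
We identify them, so that
$d F_{\fp} \subset N (\fp)^{(\N)} \subset F_{\fp}$.
Let $M$ be the kernel of
\[
F \longrightarrow \bigoplus_{\fp \in S} F_{\fp} / N (\fp)^{(\N)}.
\]
It is projective over $R$ because $R$ is hereditary.
The summand indexed by $\fp$ is annihilated by a power of $\fp$, so
flatness of $R_{\fp}$ gives $M_{\fp} = N (\fp)^{(\N)}$.
Statements (1) and~(2) both hold because a finitely generated summand of
a direct sum is contained in, and hence is a summand of, a finite
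partial sum.
\end{proof}

Unless we say otherwise, we apply Proposition~\ref{Glue} with $V = KG$.

We now state the known results on which we rely.
The ring $RG$ is called lattice finite if it has only finitely many
isomorphism classes of indecomposable lattices.
By~\cite{Jo}, it is equivalent to require this of $R_{\fp} G$ for all
$\fp \in S$.

\begin{thm}\label{Known}
\mbox{}
\begin{itemize}
\item[(1)]
(Jacobinski~\cite{Ja}; see Section~33 of~\cite{CR}.)
The ring $RG$ is lattice finite if and only if the following holds for
every $\fp \in S$, lying over the rational prime $p$ with ramification
index $e$.
The Sylow $p$-subgroups of $G$ are cyclic, and either they have order
$p$ and $(p - 2)(e - 2) \leq 1$, or they have order $p^2$ and $e = 1$.
\item[(2)]
(Theorem~4 of~\cite{Ru}.)
If every generalized $RG$-lattice is fully decomposable, then $RG$ is
lattice finite.
\item[(3)]
(\cite{BCK}; also the corollary on page~112 of~\cite{Ru}.)
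If $RG$ is lattice finite, then every generalized $RG$-lattice $M$ is a
direct summand of a fully decomposable one.
\end{itemize}
\end{thm}

\begin{rmk}\label{CJW}
In the situation of~(3), Kaplansky's theorem shows that $M$ is a direct
sum of countably generated modules.
The Crawley--J\'onsson--Warfield theorem shows that each $M_{\fp}$ is a
direct sum of indecomposable lattices.
(Both theorems are in Section~26 of~\cite{AF}.)
\end{rmk}

\section{Lattices over Frobenius groups}\label{Sec:Frob}

In this section we study the only noncyclic groups which occur in our
theorems.
The question is how many linear characters a single indecomposable local
lattice can contain.

\begin{ntn}\label{Frob}
Let $p$ be an odd prime.
Let $G = P \rtimes H$, where $P$ is cyclic of order $p$ or $p^2$, and $H$
is cyclic of order $n > 1$ dividing $p - 1$ and acts faithfully on $P$.
Let $\theta \colon H \to \Z_p^{\times}$ be the character such that
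$h g h^{-1} = g^{\theta (h)}$ for $h \in H$ and $g \in P$.
It is faithful, even modulo $p$.
Put
\[
\nu = \sum_{g \in P} g \qquad \text{and} \qquad \ep = |P|^{-1} \nu.
\]
Then $\ep$ is a central idempotent, and $\ep KG \cong KH$.

Fix a prime $\fp$ of $R$ over $p$.
For $j \in \Z / n \Z$, let $E_j$ be the $R_{\fp} G$-lattice of rank one
on which $P$ acts trivially and $H$ acts by $\theta^j$.
Let $B_j$ be the lattice induced from the character $\theta^j$ of $H$.
It is the projective cover of $E_j$, and $B_0$ is $R_{\fp} P$ with $H$
acting by conjugation.
For a generalized $R_{\fp} G$-lattice $L$, let $v_j (L)$ be the
multiplicity of $K E_j$ in $KL$.
Thus $v_i (B_j)$ is $1$ if $i = j$, and is $0$ otherwise.
\end{ntn}

The group $G$ is a Frobenius group, so its irreducible characters which
are nontrivial on $P$ are induced from $P$.
They vanish off $P$, and restrict to the regular character of $H$.
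By Frobenius reciprocity, every simple $(1 - \ep) K_{\fp} G$-module
occurs in $K B_0$.

The first lemma is classical in substance; compare~\cite{Pu}.

\begin{lem}\label{Small}
Suppose $|P| = p$ and $\fp$ is unramified over $p$.
Then every indecomposable $R_{\fp} G$-lattice $L$ satisfies
$\sum_j v_j (L) \leq 1$.
\end{lem}

\begin{proof}
The lattice $L$ is the direct sum of its eigenspaces for $H$.
If $\nu L \subset pL$, then $\ep$ is an idempotent endomorphism of $L$.
So either $\ep L = 0$, or $P$ acts trivially and $L \cong E_j$ for
some $j$.

Otherwise, there is an eigenvector $x$, say for $\theta^j$, with
$\nu x \notin pL$.
It defines a map $B_j \to L$.
As a module for $P$, we have $B_j / p B_j \cong (R / \fp) P$, and the
unique minimal submodule of this module is spanned by $\nu$.
So the map is injective modulo $p$, that is, it is a pure embedding.
Since $B_j$ is projective, the embedding splits, and $L \cong B_j$.
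\end{proof}

\begin{rmk}\label{Three}
Let $q$ be any prime, and let $O$ be the ring of integers of a finite
unramified extension of $\Q_q$.
The same argument with $H$ omitted gives the well known list of
indecomposable $O C_q$-lattices: $O$, $O [\zeta_q]$, and $O C_q$.
\end{rmk}

The conclusion of Lemma~\ref{Small} fails in all other cases.

\begin{lem}\label{Large}
Suppose $|P| \in \fp^2$.
Then for each $j$ there is an indecomposable $R_{\fp} G$-lattice $T_j$
with
\[
K T_j \cong K E_j \oplus K E_{j+1} \oplus (1 - \ep) K B_0.
\]
\end{lem}

\begin{proof}
Tensoring with $E_j$ does not change $(1 - \ep) K B_0$, whose character
vanishes off $P$.
So it is enough to construct $T_0$.

Let $\pi$ be a prime element of $R_{\fp}$, let $g$ generate $P$, and put
$\lambda = g - 1$.
The ring $D = R_{\fp} P / (\nu)$ is $R_{\fp} [\lambda] / (f)$, where
\[
f = |P| + \binom{|P|}{2} \lambda + \binom{|P|}{3} \lambda^2
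   + \cdots + \lambda^{|P| - 1}.
\]
It is local, with maximal ideal $\fm = (\pi, \lambda)$.
Since $p$ is odd, the first two coefficients of $f$ are divisible by
$\pi^2$.
So $f \in (\pi, \lambda)^2$, and its image in
$(\pi, \lambda)^2 / (\pi, \lambda)^3$ is a linear combination of $\pi^2$
and $\lambda^2$.
It follows that $\pi$ and $\lambda$ form a basis of $\fm / \fm^2$,
and that $\pi \lambda \notin \fm^3$.

As a quotient of $B_0$, the ring $D$ is an $R_{\fp} G$-lattice, and $\fm$
is a sublattice spanning $(1 - \ep) K B_0$.
We claim that every endomorphism $\psi$ of the lattice $\fm$ acts on
$\fm / \fm^2$ as a scalar.
The group $H$ acts on the classes of $\pi$ and $\lambda$ by the distinct
characters $1$ and $\theta$.
So $\psi (\pi) \equiv a \pi$ and $\psi (\lambda) \equiv b \lambda$ modulo
$\fm^2$, with $a, b \in R_{\fp}$.
Since $\psi$ is $D$-linear, $\lambda \psi (\pi) = \pi \psi (\lambda)$.
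Therefore $(a - b) \pi \lambda \in \fm^3$, whence $a \equiv b$
modulo $\pi$, as claimed.

The radical of $R_{\fp} G$ is generated by $\pi$ and $\lambda$.
So the projective cover of $\fm$ is $B = B_0 \oplus B_1$, and the
quotient of $B$ by its radical is $\fm / \fm^2$.
Let $T_0$ be the kernel of $B \to \fm$.
It spans the required module.
Let $e$ be an idempotent endomorphism of $T_0$, and extend it to an
endomorphism $\varphi$ of $B$.
Then $\varphi$ induces an endomorphism of $\fm$, so it acts as a scalar
on $\fm / \fm^2$.
By Nakayama's Lemma, one of $\varphi$ and $1 - \varphi$ is an
automorphism.
So one of $e$ and $1 - e$ is injective, and $T_0$ is indecomposable.
\end{proof}

The last lemma says that, in applying Proposition~\ref{LocGlob}, only the
linear characters have to be matched.
For $\fq$ not over $p$, note that $\ep \in R_{\fq} G$.

\begin{lem}\label{Match}
Suppose $pR = \fp$.
Let $M$ be a generalized $RG$-lattice, let $A \subset M$ be a finitely
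generated submodule, and let $W$ be a finite dimensional $KH$-module.
Assume:
\begin{itemize}
\item[(1)]
$M_{\fp}$ has a lattice summand $L$ with $A \subset L$ and
$\ep KL \cong W_{\fp}$.
\item[(2)]
For each $\fq \in S \setminus \{ \fp \}$, the module $\ep M_{\fq}$ has a
lattice summand which contains $\ep A$ and spans a copy of $W_{\fq}$.
\end{itemize}
Then $M$ has a lattice summand which contains $A$ and has the same rank
as $L$.
\end{lem}

\begin{proof}
The cyclotomic polynomials $\Phi_p$ and $\Phi_{p^2}$ are irreducible over
$K_{\fp}$.
So the simple summands of $(1 - \ep) K B_0$ are $K_{\fp} (\zeta_p)$ and,
if $|P| = p^2$, also $K_{\fp} (\zeta_{p^2})$.
They are defined over $K$.
Hence $(1 - \ep) KL \cong V'_{\fp}$ for some $KG$-module $V'$.
The multiplicity of each simple module in $V'$ lies between its
multiplicities in $(1 - \ep) KA$ and in $(1 - \ep) KM$.
We may therefore assume
\[
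(1 - \ep) KA \subset V' \subset (1 - \ep) KM.
\]

Let $\fq \in S \setminus \{ \fp \}$.
The algebra $D = (1 - \ep) R_{\fq} P$ is \'etale over $R_{\fq}$, and $H$
permutes freely the nontrivial characters of $P$, which remain distinct
in the residue characteristic of $\fq$.
So $D$ is a Galois extension of $D^H$, and
$(1 - \ep) R_{\fq} G \cong \End_{D^H} (D)$.
This is a maximal order, because $D^H$ is a product of discrete valuation
rings.
Thus $(1 - \ep) M_{\fq}$ is a $\Gm_{\fq}$-module, and its intersection
with $V'_{\fq}$ is a lattice summand.
Add this summand to the one in~(2), and apply Proposition~\ref{LocGlob}
with $V = W \oplus V'$.
\end{proof}

\section{Full decomposability}\label{Sec:FD}

We say that $RG$ has property FD if all generalized $RG$-lattices are
fully decomposable.
This property passes from $G$ to its quotients.
We find three obstructions to it, and then show that for lattice finite
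group rings there are no others.
The first generalizes Example~\ref{Six}.
(Elements of mixed order play a similar role in the work of Gruenberg and
Roggenkamp~\cite{GR} on decompositions of the augmentation ideal.)

\begin{lem}\label{Obs1}
Suppose $RG$ has property FD.
Then the order of an element of $G$ lies in at most one prime of $R$.
\end{lem}

\begin{proof}
Suppose the order of $g$ lies in distinct primes $\fp$ and $\fq$.
Apply Proposition~\ref{Glue} with $N (\fq) = R_{\fq} G \oplus R_{\fq}$,
and with $N (\fr) = R_{\fr} G$ for $\fr \neq \fq$.
We get a lattice $U$ such that $U_{\fp}$ is projective, while $U_{\fq}$
is the direct sum of a projective lattice and $a \geq 1$ copies of the
trivial lattice.
The character of $U$ then takes both the values $0$ and $a$ at $g$.
\end{proof}

\begin{lem}\label{Obs2}
Suppose $G$ is cyclic of order $q^b$, with $q$ prime, and $RG$ has
property FD.
Then $K (\zeta_{q^b})$ has only one prime over $q$.
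\end{lem}

\begin{proof}
By Lemma~\ref{Obs1}, there is only one prime $\fq$ of $R$ over $q$.
If the conclusion fails, then the simple $KG$-module $K (\zeta_{q^b})$
acquires two distinct simple summands $W$ and $W'$ over $K_{\fq}$.
Each simple module occurs exactly once in the commutative algebra
$K_{\fq} G$.
So $W \not\cong W'$, and they have equal multiplicities in every module
defined over $K$.

Let $T$ be a lattice spanning $W$, and apply Proposition~\ref{Glue} with
$N (\fq) = R_{\fq} G \oplus T$.
Since $R_{\fq} G$ is local, we get a lattice $U$ with
$U_{\fq} \cong (R_{\fq} G)^c \oplus T^a$ and $a \geq 1$.
The multiplicities of $W$ and $W'$ in $K U_{\fq}$ are $c + a$ and $c$,
a contradiction.
\end{proof}

\begin{lem}\label{Obs3}
Let $G$ be as in Notation~\ref{Frob}, with $n$ a power of a prime $q$.
Suppose $RG$ has property FD.
Then $|P| = p$ and $pR$ is prime.
\end{lem}

\begin{proof}
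By Lemma~\ref{Obs1}, we have $S = \{ \fp, \fq \}$, with $\fp$ over $p$
and $\fq$ over $q$.
So it suffices to rule out $|P| \in \fp^2$.
In that case, we can apply Proposition~\ref{Glue} with
\[
N (\fp) = T_0 \oplus T_1 \oplus \cdots \oplus T_{n-2}
\qquad \text{and} \qquad
N (\fq) = R_{\fq} G \oplus R_{\fq},
\]
the $T_j$ being as in Lemma~\ref{Large}.
Let $U$ be the lattice provided by Proposition~\ref{Glue}(2).
We have $v_0 (T_j) \leq v_1 (T_j)$ for $0 \leq j \leq n - 2$, and these
lattices are indecomposable.
So $v_0 (U_{\fp}) \leq v_1 (U_{\fp})$.

On the other hand, $R_{\fq} H$ is local, so
$\ep U_{\fq} \cong (R_{\fq} H)^c \oplus R_{\fq}^a$ with $a \geq 1$.
Hence $\ep KU \cong (KH)^c \oplus K^a$.
This gives $v_0 (U_{\fp}) = c + a > c = v_1 (U_{\fp})$, a contradiction.
\end{proof}

\begin{thm}\label{Main}
Let $K$ be a number field with ring of integers $R$, and let $G$ be a
nontrivial finite group.
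Every generalized $RG$-lattice is a direct sum of lattices if and only if
one of the following holds.
\begin{itemize}
\item[(1)]
$G$ is cyclic of order $q^b$ for a prime $q$, and $K (\zeta_{q^b})$ has
only one prime over $q$.
Moreover, with $e$ the ramification index of $q$ in $K$, either $b = 1$
and $(q - 2)(e - 2) \leq 1$, or $b = 2$ and $e = 1$.
\item[(2)]
$G = P \rtimes H$, where $P$ has prime order $p$, the ideal $pR$ is
prime, and $H$ is a group as in~(1) which acts faithfully on $P$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose $RG$ has property FD.
By Theorem~\ref{Known}(2), the conditions in Theorem~\ref{Known}(1) hold.
In particular, the Sylow subgroups are cyclic.
So $G$ is a semidirect product of two cyclic groups of coprime orders
(10.1.10 of~\cite{Ro}).
By Lemma~\ref{Obs1}, every element of $G$ has prime power order.
Therefore either $G$ is cyclic of prime power order, or both factors are
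nontrivial of prime power order and the action is faithful.
In the first case, Lemma~\ref{Obs2} gives~(1).
In the second, $G$ is as in Notation~\ref{Frob}.
Then Lemma~\ref{Obs3}, together with the first case applied to $G / P$,
gives~(2).

Conversely, assume (1) or~(2).
Then $RG$ is lattice finite, so Remark~\ref{CJW} applies.
We claim that every finitely generated submodule $A$ of a generalized
lattice $M$ lies in a lattice summand.

In Case~(1), write $H = G$.
In both cases there is a unique prime $\fq$ of $R$ over $q$.
The simple factors of $KH$ are subfields of $K (\zeta_{q^b})$, so they
remain fields over $K_{\fq}$.
Thus every finite dimensional $K_{\fq} H$-module is defined over $K$.
In Case~(1), the claim follows by applying Proposition~\ref{LocGlob} to
any lattice summand of $M_{\fq}$ which contains $A$.

In Case~(2), put $\fp = pR$, and fix a decomposition of $M_{\fp}$ into
indecomposable lattices.
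Let $L_0$ be a finite partial sum containing $A$.
Choose a finitely generated submodule $A' \subset M$ such that
$A \subset A'$ and $L_0 \subset A'_{\fp}$.
Choose a lattice summand of $\ep M_{\fq}$ containing $\ep A'$.
It spans a copy of $W_{\fq}$ for some $KH$-module $W$.
The multiplicity of each simple module in $W$ lies between its
multiplicities in $\ep K A'$ and in $\ep KM$.
So the multiplicity $w_j$ of $K E_j$ in $W_{\fp}$ satisfies
\[
v_j (L_0) \leq w_j \leq v_j (M_{\fp}).
\]
By Lemma~\ref{Small}, an indecomposable summand of $M_{\fp}$ which
contributes to $v_j$ contributes exactly $1$, and contributes nothing to
the other $v_i$.
We can therefore enlarge $L_0$ to a finite partial sum $L$ with
$v_j (L) = w_j$ for all $j$.
Now Lemma~\ref{Match} proves the claim.

To prove that $M$ is fully decomposable, we may assume, by
Remark~\ref{CJW}, that it has generators $x_1, x_2, \dots$.
Use the claim inductively to write
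$M = U_1 \oplus \cdots \oplus U_k \oplus M_k$, with
$M_{k-1} = U_k \oplus M_k$, where $M_0 = M$ and $U_k$ is a lattice
containing the component of $x_k$ in $M_{k-1}$.
Then $M = \bigoplus_k U_k$.
\end{proof}

For $K = \Q$, the arithmetic conditions reduce to $b \leq 2$, and we get
the list in the introduction.

\section{Summands of finite rank}\label{Sec:Summ}

In this section $R = \Z$.
We say that $G$ has the summand property if every nonzero generalized
$\Z G$-lattice has a nonzero lattice summand.
This property also passes to quotients.
Theorem~\ref{Known}(2) is no longer available, so we begin by proving
that the summand property forces $\Z G$ to be lattice finite.
The first step is a version of the construction of nonfree projective
modules by Akasaki~\cite{Ak} and Linnell~\cite{Li}.

\begin{lem}\label{Solv}
A group with the summand property is solvable.
\end{lem}

\begin{proof}
If $G$ is not solvable, it has a nontrivial perfect normal subgroup
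$G_0$.
Let $V$ be the sum of the simple $\Q G$-modules on which $G_0$ acts
nontrivially.
For $p \in S$, let $N (p)$ be the sum of the projective covers over
$\Z_p G$ of the simple $\F_p G$-modules on which $G_0$ acts nontrivially.

Let $T$ be a $\Z_p G$-lattice spanning a simple module.
That module occurs in $\Q N (p)$ if and only if $G_0$ acts nontrivially
on some composition factor of $T / pT$.
If $G_0$ acts trivially on all these factors, then it acts on $T$ through
a $p$-group, and hence trivially.
So the same simple modules occur in $\Q N (p)$ and in $V_p$.

Let $M$ be as in Proposition~\ref{Glue}, and let $U$ be a lattice summand.
Each $U_p$ is projective, so the character of $U$ vanishes off the
identity, and $\Q U$ is free over $\Q G$.
But the trivial module does not occur in $\Q U$.
So $U = 0$.
\end{proof}

The next construction is an infinite rank form of Dade's use of four
rational components~\cite{Da}.

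\begin{lem}\label{Four}
Let $P$ be a $p$-group which is not cyclic of order at most $p^2$.
Then there is a nonzero generalized $\Z P$-lattice $M$ such that $M_p$
has no nonzero lattice summand.
\end{lem}

\begin{proof}
The group $P$ maps onto $C_p \times C_p$ or $C_{p^3}$.
So it has linear characters $\chi_1, \dots, \chi_4$ with distinct
kernels.
Let $O_i = \Z [\chi_i (P)]$, and let $J_i$ be its unique prime over $p$,
which has residue field $\F_p$.
Let $P$ act on the polynomial ring $F_i = O_i [t]$ by $\chi_i$.
It acts trivially on $F_i / J_i F_i = \F_p [t]$.
Let $M \subset F_1 \oplus \cdots \oplus F_4$ be the inverse image of
\[
\Delta = \{ (x, \, y, \, x - y, \, t x - y) \colon x, y \in \F_p [t] \}.
\]

Let $e$ be an idempotent endomorphism of $M_p$ of finite rank.
The spaces $\Q (F_i)_p$ are the isotypic components of $\Q M_p$, and
$M_p$ projects onto each $(F_i)_p$.
So $e$ is the restriction of a direct sum of $(O_i)_p$-linear idempotents
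$e_i$ of the modules $(F_i)_p$.
These induce $\F_p$-linear maps $\ov{e}_i$ of $\F_p [t]$, of finite rank,
whose direct sum preserves $\Delta$.
That is,
\[
\ov{e}_3 (x - y) = \ov{e}_1 (x) - \ov{e}_2 (y)
\qquad \text{and} \qquad
\ov{e}_4 (t x - y) = t \, \ov{e}_1 (x) - \ov{e}_2 (y)
\]
for all $x$ and $y$.
So the four maps are equal and commute with $t$.
Having finite rank, they are zero.
Nakayama's Lemma now shows that each $e_i$ is zero.
\end{proof}

\begin{lem}\label{Sylow}
If $G$ has the summand property, then for each prime $p$ its Sylow
$p$-subgroups are cyclic of order at most $p^2$.
\end{lem}

\begin{proof}
Suppose $G$ has a normal $p$-subgroup $P$ as in Lemma~\ref{Four}, and let
$M$ be the module given there.
The restriction of $\Ind_P^G M$ to $P$ is a finite direct sum of
conjugates of $M$.
Since $\Ind_P^G M$ has a nonzero lattice summand, some indecomposable
$\Z_p P$-lattice is a summand of a finite direct sum of conjugates
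of $M_p$.
Its endomorphism ring is local, so it is a summand of one of them.
This is a contradiction.

Thus in every quotient of $G$, each normal $p$-subgroup is cyclic of
order at most $p^2$.
By Lemma~\ref{Solv}, the chief factors of $G$ are therefore cyclic,
that is, $G$ is supersolvable.
So $G$ has a Sylow tower, and each Sylow subgroup is isomorphic to a
normal subgroup of a quotient.
\end{proof}

\begin{lem}\label{Centr}
Suppose $G$ has the summand property.
Let $P$ be a nontrivial normal Sylow $p$-subgroup which is not its own
centralizer.
Then $P$ is central and has order $p$.
\end{lem}

\begin{proof}
By Lemma~\ref{Sylow}, the group $P$ is cyclic of order $p$ or $p^2$.
Its centralizer is $P \times G_0$, where $G_0$ is a nontrivial normal
subgroup of $G$ of order prime to $p$.
We have $G / G_0 \cong P \rtimes H$, where $H$ acts faithfully and is
cyclic of some order $n$ dividing $p - 1$.
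Suppose that $n > 1$ or $|P| = p^2$.

We claim that there is a $\Z_p [G / G_0]$-lattice $N'$ such that all
simple $\Q_p [G / G_0]$-modules occur in $\Q N'$, but no nonzero member
of $\add (N')$ spans a free module.
If $n > 1$, use Notation~\ref{Frob}, and take
$N' = B_0 \oplus E_1 \oplus \cdots \oplus E_{n-1}$.
For $L \in \add (N')$, the dimension of $(1 - \ep) \Q L$ is
$(|P| - 1) v_0 (L)$.
If $\Q L$ is free of rank $c$, then $v_0 (L) = c$ and this dimension is
$(|P| - 1) n c$.
So $c = 0$.
If $n = 1$ and $|P| = p^2$, take
\[
N' = \Z_p [x] / (\Phi_1 \Phi_p) \oplus \Z_p [x] / (\Phi_p \Phi_{p^2}),
\]
with a generator of $P$ acting as $x$.
Both summands are indecomposable.
The multiplicities of the three simple modules in a member of
$\add (N')$ thus have the form $a$, $a + b$, $b$.
They are equal only if they vanish.
So the claim holds in both cases.

Put $\ep_0 = |G_0|^{-1} \sum_{g \in G_0} g \in \Z_p G$.
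Apply Proposition~\ref{Glue} with
$N (p) = N' \oplus (1 - \ep_0) \Z_p G$, and with $N (q) = \Z_q G$ for
$q \neq p$.
Let $U$ be a lattice summand of the resulting module, let $\chi$ be its
character, and let $\chi'$ be the character of $\ep_0 U_p$.
Since $U_q$ is projective for $q \neq p$, the character $\chi$ vanishes
off $P$.
Since $(1 - \ep_0) U_p$ is projective, for nontrivial $g \in P$ and
$h \in G_0$ we have
\[
\chi (g) = \chi' (g) = \chi' (gh) = \chi (gh) = 0.
\]
So $\Q U$ is free.
Then $\ep_0 U_p \in \add (N')$ spans a free $\Q_p [G / G_0]$-module of the
same rank.
Hence $U = 0$, contrary to the summand property.
\end{proof}

\begin{thm}\label{Second}
Let $G$ be a finite group.
Every nonzero $\Z$-free $\Z G$-module has a nonzero direct summand of
finite rank if and only if $G$ is one of the following.
\begin{itemize}
\item[(1)]
A cyclic group whose order is squarefree or the square of a prime.
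\item[(2)]
A group $P \rtimes H$, where $P$ has prime order and $H$ is a nontrivial
group as in~(1) which acts faithfully on $P$.
\item[(3)]
A dihedral group of order $2 p^2$, with $p$ an odd prime.
\end{itemize}
\end{thm}

\begin{proof}
We may assume $G$ is nontrivial.
Suppose it has the summand property.
If $G$ is cyclic, then Lemmas~\ref{Sylow} and~\ref{Centr} give~(1).
Otherwise, write $G$ as a semidirect product of cyclic groups of coprime
orders.
Some Sylow subgroup $P$ of the normal factor is not central, so it is its
own centralizer by Lemma~\ref{Centr}.
Thus $G = P \rtimes H$ as in Notation~\ref{Frob}, and the cyclic quotient
$H$ is as in~(1).

It remains to exclude the case $|P| = p^2$ and $n \geq 3$.
Apply Proposition~\ref{Glue} with
\[
N (p) = T_0 \oplus T_1 \oplus \bigoplus_{3 \leq j \leq n - 1} E_j,
\]
and with $N (q) = \Z_q G$ for $q \neq p$.
Let $U$ be a lattice summand.
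Its character vanishes on $H \setminus \{ 1 \}$, and so does that of
$(1 - \ep) \Q U$.
Hence $\ep \Q U$ is free over $\Q H$, and the numbers $v_j (U_p)$ are all
equal.
But $v_1 = v_0 + v_2$ on $\add (N (p))$, so they are all zero.
Since each indecomposable summand of $N (p)$ has some $v_j \neq 0$, we
get $U = 0$, a contradiction.

For the converse, Theorem~\ref{Main} deals with (1) and~(2) when the
cyclic group in question has order the square of a prime.
In the remaining cases, let $M$ be a nonzero generalized lattice.
Remark~\ref{CJW} applies to it.

Consider first (1) and~(2), with $H$ of squarefree order.
(In Case~(1), put $H = G$ and $\ep = 1$.)
Let $W$ be the direct sum of one copy of each simple $\Q H$-module which
occurs in $\ep \Q M$.
For a prime $q$ dividing $|H|$, the ring $\Z_q H$ is a product of rings
$O C_q$ as in Remark~\ref{Three}.
Decompose the part of $\ep M_q$ belonging to such a factor into
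indecomposable lattices.
Select one copy of $O C_q$ if there is one, and otherwise one copy of
each of $O$ and $O [\zeta_q]$ which occurs.
Together, the selected lattices form a summand of $\ep M_q$ spanning a
copy of $W_q$.
In Case~(1), we have $W \neq 0$, and Proposition~\ref{LocGlob} with
$A = 0$ finishes the proof.
In Case~(2), there is a nonzero lattice summand $L$ of $M_p$ with
$\ep \Q L \cong W_p$.
Indeed, this follows from Lemma~\ref{Small} if $W \neq 0$, and any
indecomposable summand will do if $W = 0$.
Now use Lemma~\ref{Match} with $A = 0$.

Finally, consider~(3), so that $|P| = p^2$ and $n = 2$.
The type of a lattice over $\Z_p G$ or $\Z_2 H$ will be the pair of
multiplicities of the trivial and sign characters.
By Lemma~\ref{Match}, it suffices to find a nonzero lattice summand $L$
of $M_p$ with the same type as some lattice summand of $\ep M_2$.
By Remark~\ref{Three}, the module $\ep M_2$ is a direct sum of $a$
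lattices of type $(1, 0)$, $b$ of type $(0, 1)$, and $c$ of type
$(1, 1)$, for cardinals satisfying
\[
v_0 (M_p) = a + c \qquad \text{and} \qquad v_1 (M_p) = b + c.
\]
If $c = 0$, any $L$ will do.
Any $L$ of type $(k, k)$ will also do: use $\min (c, k)$ lattices of type
$(1, 1)$, and make up the rest from the other two types.
So assume that $c \geq 1$, and that $M_p$ has no nonzero lattice summand
of type $(k, k)$ for any $k \geq 0$.

An indecomposable summand $L$ of $M_p$ is a summand of $\Ind_P^G X$ for
some indecomposable $\Z_p P$-lattice $X$.
It is a proper summand, since $\Ind_P^G X$ has type $(k, k)$ for some $k$.
As $P$ has index two, the restriction of $L$ to $P$ is therefore
indecomposable.
The classification of indecomposable $\Z_p C_{p^2}$-lattices
(\cite{HR}; see also~\cite{Re2} or Section~34 of~\cite{CR}) shows that
in each of them the fixed sublattice has rank at most two.
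So $L$ has type $(1, 0)$, $(2, 0)$, $(0, 1)$, or $(0, 2)$.
If $v_0 (M_p)$ and $v_1 (M_p)$ were both at least $2$, we could form a
summand of type $(2, 2)$.
By symmetry, we may thus assume $v_1 (M_p) = 1$.
Then $c = 1$, and the type $(0, 1)$ occurs in $M_p$.
So $(1, 0)$ does not occur, and $(2, 0)$ does.
Hence $a \geq 1$, and both $M_p$ and $\ep M_2$ have summands of
type $(2, 1)$.
\end{proof}

\begin{rmk}
We have not determined the corresponding list for the rings of integers
of other number fields.
\end{rmk}

\section{An example of order twelve}\label{Sec:Ex}

By Theorem~\ref{Second}, the smallest groups without the summand property
whose integral group rings are lattice finite have order twelve.
Here we give the module for the cyclic group explicitly.

\begin{exa}\label{Twelve}
Let $\omega$ be a primitive cube root of unity.
Consider finitely supported sequences
$(a_k, b_k, c_k, f_k)_{k \geq 0}$ with
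\[
a_k, b_k \in \Z, \qquad c_k \in \Z [i], \qquad
f_k \in \Z [\omega] [x] / (x^4 - 1).
\]
Let $s$ act on the four coordinates as multiplication by $1$, $-1$, $i$,
and $\omega x$.
Let $M$ be the invariant subgroup defined by the conditions
\begin{gather*}
a_k \equiv f_k (1), \quad b_k \equiv f_k (-1), \quad
  c_k \equiv f_k (i) \pmod{1 - \omega}, \\
a_k \equiv b_{2k} \pmod{2}, \qquad c_k \equiv b_{2k+1} \pmod{1 + i}.
\end{gather*}
Then $M$ is free abelian, and $s$ has order twelve.

At the prime $2$, only the second line matters.
So $M_2$ is a direct sum of copies of the local rings
\[
\Z_2 [s] / (\Phi_1 \Phi_2), \qquad \Z_2 [s] / (\Phi_2 \Phi_4),
\qquad \text{and} \qquad \Z_2 [s] / (\Phi_3 \Phi_6 \Phi_{12}).
\]
At the prime $3$, only the first line matters, and $f_k$ can be replaced
by its three values.
So $M_3$ is a direct sum of copies of the local rings
\[
\Z_3 [s] / (\Phi_1 \Phi_3), \qquad \Z_3 [s] / (\Phi_2 \Phi_6),
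\qquad \text{and} \qquad \Z_3 [s] / (\Phi_4 \Phi_{12}).
\]
Let $U$ be a lattice summand of $M$, and let $m_r$ be the exponent of
$\Phi_r$ in the characteristic polynomial of $s$ on $U$.
The first list gives $m_2 = m_1 + m_4$ and $m_3 = m_6 = m_{12}$.
The second gives $m_1 = m_3$, $m_2 = m_6$, and $m_4 = m_{12}$.
So all six numbers are zero, and $U = 0$.
\end{exa}

\end{document}
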